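\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\Gen}{\mathbf{Gen}}
\newcommand{\Sat}{\mathbf{Sat}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for\\ Stone-type dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caramello's duality theorem gives sufficient conditions for recovering a poset with a Grothendieck topology from its frame of ideals. We extend it to a theorem which has no refinement hypothesis, allows covers to be generated in transfinitely many steps, and has a converse. We then decide, for every type of joins specified by order relations or by disjointness relations, whether the meet-semilattices having such joins satisfy a Stone-type duality. New dualities result, for instance for all types of point-finite joins. The duality fails for preframes. For $\sigma$-frames with disjoint joins of size $\nu$ it holds if and only if $\nu$ does not have the free subset property; for $\nu=\aleph_\omega$ its failure is therefore equiconsistent with a measurable cardinal.
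\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study when an ordered structure $P$ can be recovered functorially from its frame of ideals $\Id(P)$, as a distributive lattice is in Stone duality.

Caramello \cite{Car} gave a general method for doing this. Her central result \cite[Theorem 3.26]{Car} starts from an invariant property $C$ of families of elements of frames. It assumes that the Grothendieck topologies on the structures are `$C$-induced', so that every cover is refined by a single family satisfying $C$. It also assumes that a family of principal ideals which has a refinement satisfying $C$ has one made of principal ideals. The conclusion is that $P\mapsto \Id(P)$ is a duality onto a category of locales, inverted by taking $C$-compact elements. The theorem says nothing when either hypothesis fails. In particular, it does not decide the case of all preframes, nor cases in which two kinds of joins are iterated.

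We improve on this in two steps. First, we attach to an arbitrary invariant $C$ a notion of \emph{inductively $C$-compact} element. If a frame can be presented by joins satisfying $C$ at all, these elements form the largest such presentation. This gives a duality for every $C$, together with an exact condition for a category of structures to be recovered (Theorem \ref{general}). Caramello's theorem is a special case.

Second, and this is our main result, we evaluate that condition. Let $Z$ be any class of posets and simplicial complexes. A poset prescribes joins of monotone families, and a complex prescribes joins of families in which certain finite meets vanish. Theorem \ref{main} decides, in terms of two cardinals attached to $Z$, whether the meet-semilattices with distributive joins of type $Z$ satisfy a Stone-type duality. It has the following consequences.
\begin{enumerate}[(a)]
\item The duality holds for every type of point-finite joins, for example for distributive lattices with arbitrary disjoint joins.
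\item Among types given by posets alone, it holds only for those equivalent to a cardinality bound. In particular, it fails for preframes.
\item It holds for $\sigma$-frames with disjoint joins of size $\aleph_n$, for each $n<\omega$. For $\aleph_\omega$ it is independent of ZFC, granted the consistency of a measurable cardinal.
\end{enumerate}

Meet-semilattices with selected joins have been studied as $\kappa$-frames by Madden \cite{Mad}, as $Z$-frames by Zhao \cite{Zhao}, and as partial frames by Frith and Schauerte; see also Ern\'e \cite{Erne}. Partial frames are recovered from their free frames under axioms of composition and refinement on the selected sets (cf.\ \cite{SF}). In first-order logic, Di Liberti, Tarantino and Ye prove reconstruction theorems for several particular fragments \cite{DTY1}, and relate reconstruction to reflections for general doctrines \cite{DTY2}.

The work closest to ours concerns the Ho--Zhao problem, which asks whether a dcpo is determined by its lattice of Scott-closed sets. Ho, Goubault-Larrecq, Jung and Xi \cite{HGJX} gave a counterexample, and Miao, Hou, Jia and Li \cite{MHJL} gave a well-filtered one. Consequence (b) shows that counterexamples exist even among preframes. He, Lyu, Chen and Kou \cite{HLCK} showed that a certain reflective subcategory of dcpos is maximal among those in which the problem has a positive answer. Theorem \ref{general} is a counterpart of their result for frames and arbitrary invariants, and overlaps with it for directed joins. We know of no earlier classification of the kind given by Theorem \ref{main}, nor of an earlier connection with free subsets.

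\subsection{An overview of the paper}

In section \ref{sec:general} we prove the general duality theorem and derive Caramello's from it. In section \ref{sec:types} we state the classification. Its conditions are proved sufficient in section \ref{sec:suff}, by shrinking covers, and necessary in section \ref{sec:nec}, by three constructions on a common poset. Applications are collected in section \ref{sec:ex}.

\subsection{Terminology and notation}

We work in ZFC. Meet-semilattices have a top element $1$. We write $[\nu]^{<\kappa}$ for the set of subsets of $\nu$ of size $<\kappa$. We work with frames, so that our equivalences are dualities with categories of locales.

A \emph{basis} of a frame is a subset of which every element is a join. A \emph{posite} is a poset $P$ with a subcanonical Grothendieck topology $J$, and $\Id(P)$ is its frame of $J$-ideals. We identify $P$ with the basis of principal ideals. Conversely, by the Comparison Lemma, a basis $B$ of a frame $L$ with the induced topology is a posite with $\Id(B)\cong L$ (cf.\ the appendix of \cite{Car}). A \emph{map of posites} $f:P\to Q$ is a function which extends, necessarily uniquely, to a frame homomorphism $\Id(f)$. Morphisms of sites are such maps. The \emph{extended image} of a functor is obtained by closing its image under isomorphisms.

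An \emph{invariant} $C$ is a property of families of elements of frames which is preserved by frame isomorphisms; such families are called \emph{$C$-families}. A family \emph{refines} another if they have the same join and each member of the first is below a member of the second. An element $x$ is \emph{$C$-compact} if every family with join $x$ is refined by a $C$-family. A subset of a frame is \emph{$C$-closed} if it contains the join of every $C$-family lying in it.

\section{The general duality theorem}\label{sec:general}

In this section $C$ is an arbitrary invariant.

\subsection{Inductively compact elements}

\begin{definition}
A \emph{$C$-basis} of a frame $L$ is a $C$-closed basis $B$ such that $U=B\cap\da\bigvee U$ for every $C$-closed lower subset $U$ of $B$. A posite $P$ is \emph{$C$-generated} if it is a $C$-basis of $\Id(P)$.
\end{definition}

Thus the topology of a $C$-generated posite is generated by the $C$-families, but no bound is placed on the number of steps needed.

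\begin{definition}
Let $R$ be a subset of a frame $L$.
\begin{enumerate}[(a)]
\item A lower set $V\subseteq L$ is \emph{closed relative to $R$} if it contains the join of every $C$-family lying in $V\cap R$.
\item $R$ is \emph{inductive} if $R\cap\da\bigvee V\subseteq V$ for every such $V$.
\item $K(L)$ is the union of all the inductive subsets of $L$. Its members are called \emph{inductively $C$-compact}.
\item A $C$-generated posite $P$ is \emph{saturated} if $P=K(\Id(P))$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{K}
The set $K(L)$ is inductive and $C$-closed. A $C$-closed basis of $L$ is a $C$-basis if and only if it is inductive.
\end{lemma}

\begin{proof}
A lower set which is closed relative to $R$ is closed relative to every subset of $R$. Hence unions of inductive sets are inductive. Let $x$ be the join of a $C$-family in $K(L)$. If $V$ is closed relative to $K(L)$ and $x\le\bigvee V$, then the members of the family lie in $V$, and so does $x$. Thus $K(L)\cup\{x\}$ is inductive and $x\in K(L)$.

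Let $B$ be a $C$-closed basis. If $V$ is closed relative to $B$, then $U=V\cap B$ is a $C$-closed lower subset of $B$ with $\bigvee U=\bigvee V$. Every $C$-closed lower subset $U$ of $B$ arises in this way, from $V=\da U$. So the two conditions on $B$ coincide.
\end{proof}

In particular we have the following induction principle:
\begin{equation}\label{ind}
\text{if $V$ is a $C$-closed lower set of $L$, then } K(L)\cap\da\textstyle\bigvee V\subseteq V.
\end{equation}

\begin{lemma}\label{transfer}
Let $h:L\to L'$ be a map between frames which preserves joins and $C$-families. If $h(B)\subseteq K(L')$ for some basis $B$ of $L$, then $h(K(L))\subseteq K(L')$.
\end{lemma}

\begin{proof}
We show that $R=K(L')\cup h(K(L))$ is inductive. Let $V'$ be closed relative to $R$, with join $v$. Then $K(L')\cap\da v\subseteq V'$, and $V=h^{-1}(V')$ is closed relative to $K(L)$. If $x\in K(L)$ and $h(x)\le v$, then $B\cap\da x\subseteq V$. Hence $x\le\bigvee V$, so $x\in V$ and $h(x)\in V'$.
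\end{proof}

\subsection{The duality and its converse}

Let $\Gen_C$ be the category of $C$-generated posites, and $\Sat_C$ its full subcategory on the saturated ones. Let $\Coh_C$ be the category of frames $L$ for which $K(L)$ is a basis, with the homomorphisms preserving inductively $C$-compact elements.

\begin{theorem}\label{general}
Let $C$ be any invariant.
\begin{enumerate}[(i)]
\item A frame $L$ has a $C$-basis if and only if it lies in $\Coh_C$, and $K(L)$ is then its largest $C$-basis. Thus each $C$-generated posite $P$ is contained in a saturated one, $P^+=K(\Id(P))$, with $\Id(P^+)\cong\Id(P)$.
\item The functor $\Id:\Sat_C\to\Coh_C$ is an equivalence, with inverse $K$.
\item Let $\mathcal K$ be a subcategory of $\Gen_C$ closed under isomorphisms. If its objects are saturated, then $\Id$ is an equivalence of $\mathcal K$ with its extended image, with inverse $K$. Conversely, if $\Id$ is such an equivalence and $\mathcal K$ contains $P^+$ whenever it contains $P$, then its objects are saturated.
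\item If frame homomorphisms preserve $C$-families, then $P\mapsto P^+$ is left adjoint to the inclusion $\Sat_C\hookrightarrow\Gen_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ This follows from Lemma \ref{K} and the Comparison Lemma.

$(ii)$ The functor is essentially surjective by $(i)$. A map between saturated posites is, by definition, the restriction of a unique frame homomorphism preserving $K$.

$(iii)$ The first statement follows by restricting $(ii)$. For the converse, the isomorphism $\Id(P)\cong\Id(P^+)$ belongs to the extended image. Hence $P\cong P^+$, and $P$ is saturated.

$(iv)$ Let $f:P\to Q$ be a map with $Q$ saturated. By Lemma \ref{transfer}, $\Id(f)$ restricts to a map $P^+\to Q$. This extension of $f$ is unique because $P$ is a basis.
\end{proof}

Let us compare this with \cite[Theorem 3.26]{Car}. Applied to the embedding $P\subseteq\Id(P)$, the hypothesis that the topology is $C$-induced \cite[Definition 3.21]{Car} gives the first two conditions below. The third is the refinement hypothesis.
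\begin{itemize}
\item[$(\alpha)$] $P$ is $C$-closed.
\item[$(\beta)$] Every family whose join lies in $P$ is refined by a $C$-family in $P$.
\item[$(\gamma)$] A family in $P$ which is refined by a $C$-family is refined by one in $P$.
\end{itemize}
Let $C^\flat$ be the invariant `to be a $C$-family whose join is $C$-compact'. The next result exhibits Caramello's theorem as the case $C^\flat$ of Theorem \ref{general}(iii).

\begin{proposition}
If $P$ satisfies $(\alpha)$--$(\gamma)$, then $P$ consists of the $C$-compact elements of $\Id(P)$, and it is $C^\flat$-generated and saturated for $C^\flat$.
\end{proposition}

\begin{proof}
Elements of $P$ are $C$-compact by $(\beta)$. If $x$ is $C$-compact, applying $(\gamma)$ and $(\alpha)$ to $P\cap\da x$ gives $x\in P$. Let $U$ be a $C^\flat$-closed lower subset of $P$, and let $p\in P$ be below $\bigvee U$. Then $p=\bigvee(U\cap\da p)$, so $p\in U$ by $(\beta)$. Thus $P$ is a $C^\flat$-basis. Finally, for any $x$ the lower set $\da(P\cap\da x)$ is $C^\flat$-closed, since joins of $C^\flat$-families lie in $P$. If $x$ is inductively $C^\flat$-compact, it belongs to this set by (\ref{ind}), and hence to $P$.
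\end{proof}

\section{Dualities for a given type of joins}\label{sec:types}

In this section we introduce the structures to be classified and state the main theorem.

\subsection{Shapes}

A \emph{complex} $N$ is a set of vertices with a collection of non-empty finite subsets, the faces, which contains the singletons and is closed under non-empty subsets. A \emph{simplex} of $N$ is a possibly infinite set of vertices all of whose non-empty finite subsets are faces. Given a family $(a_i)$ in a meet-semilattice with $0$, a set of indices is \emph{centred} if $\bigwedge_{i\in\sigma}a_i\ne0$ for all its non-empty finite subsets $\sigma$.

\begin{definition}
A \emph{type} is a class $Z$ of posets and complexes which contains the empty poset if it contains a complex. A \emph{$Z$-family} is either a monotone family indexed by a poset in $Z$, or a family indexed by the vertices of a complex in $Z$ for which every centred set is a simplex. A \emph{$Z$-frame} is a meet-semilattice in which $Z$-families have joins and binary meets distribute over them. Homomorphisms preserve finite meets and these joins.
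\end{definition}

For example, complexes in which every set is a simplex (\emph{full} complexes) give distributive lattices and $\kappa$-frames. Complexes without edges give the disjunctive structures of \cite{Car}. Directed posets give preframes.

In a $Z$-frame $P$, the $Z$-families form a subcanonical coverage. Its ideals are the lower sets closed under joins of $Z$-families. The embedding $P\subseteq\Id(P)$ preserves finite meets and these joins, and is universal among such maps to frames \cite[II.2.11]{Joh}. So, regarding $Z$ as an invariant, the $Z$-frames form a full subcategory of $\Gen_Z$. Conversely, a $Z$-basis of $L$ which is closed under finite meets is a $Z$-frame with frame of ideals $L$.

\begin{proposition}\label{equiv}
If $P$ is a $Z$-frame, so is $P^+$. The following are equivalent:
\begin{enumerate}[(i)]
\item every $Z$-frame is saturated;
\item $\Id$ is an equivalence of the category of $Z$-frames with its extended image;
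\item $Z$-frames with isomorphic frames of ideals are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $a\wedge(-)$ on $\Id(P)$ preserve joins and $Z$-families. Lemma \ref{transfer} gives $a\wedge P^+\subseteq P^+$ for $a\in P$. Hence $a\wedge P\subseteq P^+$ for $a\in P^+$, and a second application shows that $P^+$ is closed under finite meets. Now $(i)\Rightarrow(ii)$ by Theorem \ref{general}, and $(ii)\Rightarrow(iii)$ is clear. Finally $(iii)$ gives $P\cong P^+$, and so $(i)$.
\end{proof}

When these conditions hold we say that $Z$ \emph{admits a Stone duality}. The $Z$-frames are then dual to the locales whose inductively $Z$-compact elements form a basis closed under finite meets, the arrows being the maps whose inverse images preserve such elements.

\subsection{The classification}

We attach two cardinals to $Z$. Put $\kappa=2$ if, in every poset of $Z$, any two elements have an upper bound, and every simplex of a complex of $Z$ has at most one vertex. Otherwise let $\kappa$ be the least infinite regular cardinal such that
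\begin{itemize}
\item every monotone map from a poset of $Z$ to $\kappa$ is bounded, and
\item every simplex of a complex of $Z$ has size $<\kappa$.
\end{itemize}
Let $\theta\ge\kappa$ be the least infinite regular cardinal which exceeds the number of vertices of every complex of $Z$. Either cardinal is given the value $\infty$ if it does not exist.

\begin{definition}
Given $F:[\nu]^{<\omega}\to[\nu]^{<\kappa}$, a set $E\subseteq\nu$ is \emph{free} if $F(a)\cap E\subseteq a$ for all finite $a\subseteq E$. The \emph{free subset property} $\Fr(\nu,\kappa)$ says that every such $F$ has an infinite free set.
\end{definition}

Note that $\Fr(\nu,\kappa)$ implies $\nu\ge\kappa$, and that it persists when $\nu$ is increased.

\begin{theorem}\label{main}
A type $Z$ admits a Stone duality if and only if both of the following conditions hold:
\begin{itemize}
\item[\rm(A)] every poset in $Z$ has a cofinal subset of size $<\kappa$;
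\item[\rm(B)] if $\omega<\kappa<\infty$, then $\Fr(\nu,\kappa)$ fails for every $\nu<\theta$.
\end{itemize}
\end{theorem}

The proof occupies the next two sections. The following lemma explains the meaning of the two cardinals.

\begin{lemma}\label{derived}
Let $R$ be a $Z$-closed subset of a frame such that any two elements of $R$ have a lower bound in $R$. Then $R$ is closed under non-empty joins of size $<\kappa$. If $\kappa>2$, it is closed under non-empty pairwise disjoint joins of size $<\theta$.
\end{lemma}

\begin{proof}
We may assume $\kappa>2$. If $Z$ contains a complex, then $0\in R$, and any family indexed by a simplex becomes a $Z$-family when extended by $0$. If a poset of $Z$ has elements $a,b$ without an upper bound, and $z\le x,y$ in $R$, we obtain a $Z$-family by sending $\ua a$ to $x$, $\ua b$ to $y$ and everything else to $z$. One of these two remarks shows that $R$ is closed under binary joins.

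Suppose that $\nu$ is the least non-zero cardinal such that $R$ is not closed under joins of size $\nu$. Then $\nu$ is infinite and regular, and it exceeds the size of every simplex. If $f:D\to\nu$ were monotone and unbounded with $D\in Z$, then for any $(a_\alpha)_{\alpha<\nu}$ in $R$ the $Z$-family $d\mapsto\bigvee_{\alpha\le f(d)}a_\alpha$ would lie in $R$ and have the same join. So there is no such $f$, and $\nu\ge\kappa$.

Likewise, the least $\nu$ for which closure under non-empty disjoint joins fails is regular, is at least $\kappa$, and exceeds the number of vertices of every complex. So it is at least $\theta$.
\end{proof}

\section{Recovering the principal ideals}\label{sec:suff}

In this section we assume (A) and (B). We fix a $Z$-frame $P$, put $L=\Id(P)$, and show that every $x\in K(L)$ lies in $P$.

Suppose first that $Z$ contains no complex, or that $\kappa=\infty$. Every $Z$-family then has a cofinal subfamily of size $<\kappa$. So $\da(P\cap\da x)$ is $Z$-closed by Lemma \ref{derived}, and $x\in P$ by (\ref{ind}).

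From now on $Z$ contains a complex and $\kappa<\infty$. Replace the non-empty posets of $Z$ by all the full complexes on fewer than $\kappa$ vertices. By (A) and Lemma \ref{derived}, this changes neither the $Z$-frames nor their ideals, so it does not affect condition $(iii)$ of Proposition \ref{equiv}. We may therefore assume the following, where $\kappa'=\max(\kappa,\omega)$:
\begin{itemize}
\item $0\in P$, and a family which is termwise below a $Z$-family is a $Z$-family;
\item a $Z$-family has fewer than $\theta$ indices, and its centred sets have size $<\kappa'$.
\end{itemize}

\subsection{Two lemmas on covers}

\begin{lemma}\label{split}
If $p\in P$ and $p\le\bigvee_l y_l$ in $L$, then $p=\bigvee_l r_l$ in $L$ for some $r_l\in P$ with $r_l\le y_l$.
\end{lemma}

\begin{proof}
Let $U$ be the set of $p\in P$ having such a decomposition. It contains each $P\cap\da y_l$, and it is a lower set because $P$ is closed under meets. Let $(p_j)$ be a $Z$-family in $U$, with $p_j=\bigvee_l r_{jl}$. For each $l$ the family $(r_{jl})_j$ is a $Z$-family, so $r_l=\bigvee_j r_{jl}$ lies in $P$. These elements decompose $\bigvee_j p_j$. Thus $U$ is an ideal containing the ideals $y_l$, and so it contains their join.
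\end{proof}

Call a family $(q_l)$ in $L$ \emph{summable} if $\bigvee_l r_l\in P$ whenever $r_l\in P$ and $r_l\le q_l$ for all $l$.

\begin{lemma}\label{cover}
We can write $x=\bigvee_{l\in\Lambda}q_l$, where $q_l\le p_l\le x$ for some $p_l\in P$, the family $(q_l)$ is summable, $|\Lambda|<\theta$, and centred subsets of $\Lambda$ have size $<\kappa'$.
\end{lemma}

\begin{proof}
Let $V$ be the set of joins of families with these four properties. It contains $P\cap\da x$, and it is a lower set by distributivity. By (\ref{ind}) it suffices to show that $V$ is $Z$-closed.

Let $(y_i)$ be a $Z$-family in $V$, with witnesses $y_i=\bigvee_l q_{il}$, and consider the family of all the $q_{il}$. If $r_{il}\in P$ and $r_{il}\le q_{il}$, then $r_i=\bigvee_l r_{il}$ lies in $P$ and is below $y_i$. So $(r_i)$ is a $Z$-family and its join lies in $P$. This proves summability. A centred set of pairs $(i,l)$ has centred projection and centred fibres. The two bounds on size now follow by regularity.
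\end{proof}

We fix $(q_l)$ and $(p_l)$ as in Lemma \ref{cover}.

\subsection{The case $\kappa\le\omega$}

Here we adapt the classical proof that point-finite open covers of normal spaces can be shrunk. Identify $\Lambda$ with an ordinal. We choose $u_\alpha\in P$ with $u_\alpha\le q_\alpha$ recursively, in such a way that
\[
z_\alpha=\bigvee_{\beta<\alpha}u_\beta\vee\bigvee_{\beta\ge\alpha}q_\beta
\]
equals $x$ for all $\alpha\le\Lambda$.

Suppose that $z_\alpha=x$, and put $y=\bigvee_{\beta<\alpha}u_\beta\vee\bigvee_{\beta>\alpha}q_\beta$. Since $p_\alpha\le q_\alpha\vee y$, Lemma \ref{split} gives $u_\alpha\in P$ with $u_\alpha\le q_\alpha$ and $p_\alpha\le u_\alpha\vee y$. As $q_\alpha\le p_\alpha$, we get $z_{\alpha+1}=x$.

Let $\alpha$ be a limit ordinal. For each $\gamma<\alpha$ we have $x=z_\gamma\le z_\alpha\vee\bigvee_{\gamma\le\beta<\alpha}q_\beta$. So if $a\le x$ and $a\not\le z_\alpha$, there are arbitrarily large $\beta<\alpha$ with $a\wedge q_\beta\not\le z_\alpha$. If $z_\alpha\neq x$, iterating this from $a=x$ produces an infinite centred set, which is impossible.

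Hence $x=\bigvee_\alpha u_\alpha$, and this lies in $P$ by summability.

\subsection{The case $\kappa>\omega$}

The limit step above is no longer available, and we use (B) instead. The next lemma is a form of the known passage from descending chains of substructures to free sets (cf.\ \cite{DP,Koe}); we include the argument.

\begin{lemma}\label{chains}
Let $\kappa$ be regular and uncountable, and suppose that $\Fr(\nu,\kappa)$ fails. There is $G:[\nu]^{<\omega}\to[\nu]^{<\kappa}$ such that for every sequence $(l_n)_{n<\omega}$ in $\nu$ we have $l_i\in G(\{l_{i+1},\dots,l_j\})$ for some $i<j$.
\end{lemma}

\begin{proof}
Let $F$ have no infinite free set. For $\alpha<\nu$ and finite $b\subseteq\nu$ choose, when possible, a finite set $c(\alpha,b)\subseteq\alpha$ with $\alpha\in F(c(\alpha,b)\cup b)$. For $Y\subseteq\nu$, let $G(Y)$ be the closure of $Y$ under $F$ and $c$. It is the union of the sets $G(a)$ for finite $a\subseteq Y$, and these have size $<\kappa$.

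If $(l_n)$ violates the conclusion, the sets $Y_n=G(\{l_k:k\ge n\})$ strictly decrease. The ordinals $\alpha_n=\min(Y_n\setminus Y_{n+1})$ are distinct, so they have an increasing subsequence. Its range is not free. Hence $\alpha_n\in F(a\cup b)$ for some $n$ and some finite $a\subseteq\alpha_n$ and $b\subseteq Y_{n+1}$. Then $c(\alpha_n,b)$ is defined, and it is contained in $Y_n\cap\alpha_n\subseteq Y_{n+1}$. So $\alpha_n\in Y_{n+1}$, a contradiction.
\end{proof}

By (B), we may take such a function $G$ on $\Lambda$. By Lemma \ref{split}, write $p_l=\bigvee_{l'}r_{ll'}$ with $r_{ll'}\in P$ and $r_{ll'}\le q_{l'}$. For a sequence $s=(l_0,\dots,l_k)$ with $k\ge1$, put
\[
r_s=r_{l_0l_1}\wedge r_{l_1l_2}\wedge\dots\wedge r_{l_{k-1}l_k}\ \le\ q_{l_1}\wedge\dots\wedge q_{l_k}.
\]
Since $r_s\le q_{l_k}\le p_{l_k}$, we have $r_s=\bigvee_l r_{sl}$. Define
\[
u=\bigvee_{k\ge1}\ \bigvee_{l_1}\cdots\bigvee_{l_k}\ \bigvee_{l_0\in G(\{l_1,\dots,l_k\})}r_{(l_0,\dots,l_k)}\ \le\ x.
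\]
The innermost join has size $<\kappa$, so it lies in $P$, and it is below $q_{l_1}\wedge\dots\wedge q_{l_k}$. By summability, the joins over $l_k,\dots,l_1$ successively lie in $P$. The outer join is countable. Thus $u\in P$.

Suppose that $u\ne x$. Then some $r_{l_0l_1}$ is not below $u$. Using $r_s=\bigvee_l r_{sl}$, we obtain an infinite sequence with $r_{(l_0,\dots,l_j)}\not\le u$ for all $j\ge 1$. But for $i<j$ as in Lemma \ref{chains} we have $r_{(l_0,\dots,l_j)}\le r_{(l_i,\dots,l_j)}\le u$. So $x=u\in P$, and the conditions of Theorem \ref{main} are sufficient.

\section{Structures which are not saturated}\label{sec:nec}

In this section we construct a $Z$-frame which is not saturated whenever (A) or (B) fails. The idea of nesting Johnstone's non-sober dcpo indefinitely along a tree of words, and the order on words used below, come from \cite{HGJX} (cf.\ also \cite{MHJL}). The additional difficulty here is to supply finite meets and all joins of type $Z$ without making the relevant ideal principal.

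\subsection{The common scheme}

Let $D$ be a non-empty poset and $k\in\{1,2\}$. Let $W$ be the set of finite words over $D$, with empty word $\eps$. We call $w$ the \emph{parent} of $wd$. Give $W$ the order generated by $wd\le w$ and by $wd\le wd'$ for $d\le d'$. Then
\begin{equation}\label{word}
wd\le z\iff w\le z,\ \text{ or }\ z=wd'\text{ for some }d'\ge d.
\end{equation}
Let $T$ be the set of words of length at least $k$, and let $t^*$ be obtained from $t\in T$ by deleting its last $k$ letters. Order $H=T\times W$ by
\[
(s,u)\le(t,w)\iff (s=t\text{ and }u\le w)\ \text{ or }\ (u\le t\text{ and }t^*\le w).
\]
Both clauses imply $u\le w$, and the second implies that $u$ is longer than $w$. It follows that this is a partial order. We call $t$, $w$ and the length of $w$ respectively the \emph{column}, \emph{label} and \emph{level} of $(t,w)$. Going up in $H$ never raises the level, and it lowers the level if the column changes. The elements $(t,\eps)$ are maximal.

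\begin{lemma}\label{scheme}
Let $P$ be a $Z$-frame and $(t,w)\mapsto[t,w]$ a monotone map $H\to P$. Put $I_w=\bigvee_{t}[t,w]$ in $\Id(P)$. Suppose that
\begin{enumerate}[(a)]
\item each $I_w$ lies in the $Z$-closure of $\{I_{wd}:d\in D\}$;
\item $P\setminus\{1\}$ is an ideal containing all the $[t,\eps]$;
\item $1$ is the only upper bound in $P$ of the elements $[t,\eps]$.
\end{enumerate}
Then $P$ is not saturated.
\end{lemma}

\begin{proof}
By (b) and (c), $I_\eps$ is not principal. So it suffices to show that the $Z$-closure $R$ of $P\cup\{I_w:w\in W\}$ is inductive.

Let $V$ be closed relative to $R$, with join $v$. Then $V\cap R$ is $Z$-closed, and it contains $P\cap\da v$ because $P$ is inductive. Suppose that $I_w\le v$. If $t^*=w$, then $(s,t)\le(t,w)$ for all $s$. Hence $I_t\le[t,w]\le v$, and $I_t\in V$. Applying (a) $k$ times gives $I_w\in V$. The $Z$-closed set $\{r\in R: r\not\le v\text{ or }r\in V\}$ therefore contains the generators of $R$, and so equals $R$.
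\end{proof}

\subsection{Failure of (A) when $\kappa=2$}

In this case $Z$ contains a directed poset without a greatest element. Let $\{d_\alpha:\alpha<\mu\}$ be a cofinal subset of least cardinality $\mu$. Then $\mu$ is infinite, and $d\mapsto\min\{\alpha:d\le d_\alpha\}$ is monotone and unbounded in $\mu$. So joins of $\mu$-chains are joins of $Z$-families. We take $D=\mu$ and $k=2$.

Call $J\subseteq W$ \emph{closed} if it is a lower set and, whenever $\emptyset\ne M\subseteq\mu$ and $vd\in J$ for all $d\in M$, the word $v(\sup M)$ lies in $J$. Here $v\mu$ is read as $v$. Finite unions and arbitrary intersections of closed sets are closed. Moreover,
\begin{equation}\label{sib}
\text{if no two words of $J_0$ have the same parent, then $\da J_0$ is closed.}
\end{equation}
Indeed, if $v\notin\da J_0$, then by (\ref{word}) all the words $vd\in\da J_0$ are below a single $vd'\in J_0$.

We topologize $H$ by taking as closed sets the lower sets $Y$ such that $\{w:(t,w)\in Y\}$ is closed for every $t$. In particular, $T\times J$ is closed if $J$ is. A \emph{rung} is a set of the form $\{(t,vd):d<\mu\}$ or $\{(t,\eps)\}$.

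\begin{lemma}\label{compact}
A non-empty compact set $Q\subseteq H$ has bounded level, and its elements of greatest level lie in finitely many rungs.
\end{lemma}

\begin{proof}
Suppose that elements $(t_i,w_i)\in Q$, $i<\omega$, have strictly increasing levels. By (\ref{sib}), the decreasing sets $T\times\da\{w_i:i\ge j\}$ are closed. They all meet $Q$ and have empty intersection, contradicting compactness. So $Q$ has a greatest level $n$.

Suppose that elements $(t_i,w_i)\in Q$, $i<\omega$, of level $n$ lie in distinct rungs. After passing to a subsequence, we can find a closed set $J$ of words of length $>n$ which contains $t_i$ whenever $t_i^*\le w_i$. Indeed, if this inequality fails infinitely often, we can take $J=\emptyset$. Otherwise we may assume that it always holds, so that every $t_i$ has length at least $n+2$. We may also assume that the $t_i$ have either a common parent $v$ or pairwise distinct parents, and we take $J=\da v$ or $J=\da\{t_i:i<\omega\}$ respectively.

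The decreasing sets
\[
Y_j=(T\times J)\cup\bigcup_{i\ge j}\big(\{t_i\}\times\da w_i\big)
\]
are lower sets by the choice of $J$, and are closed by (\ref{sib}). Each of them meets $Q$. The sets $\{t_i\}\times\da w_i$ are pairwise disjoint, so $\bigcap_jY_j=T\times J$, which misses $Q$. This again contradicts compactness.
\end{proof}

\begin{lemma}\label{wf}
If every member of a filtered family $(Q_i)$ of compact upper sets meets a closed set $Y$, then so does $\bigcap_iQ_i$.
\end{lemma}

\begin{proof}
The sets $Q_i\cap Y$ are compact. Choose $i_0$ so that the greatest level $n$ of $Q_{i_0}\cap Y$ is as small as possible. For $Q_i\subseteq Q_{i_0}$, the set $Q_i\cap Y$ meets one of the finitely many rungs of level $n$ which meet $Q_{i_0}\cap Y$. Since the family is filtered, a single rung meets every $Q_i\cap Y$. The part of this rung lying in $Y$ has an upper bound in $Y$, because $Y$ is closed. This upper bound lies in every $Q_i$.
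\end{proof}

By Lemma \ref{wf}, an open set containing $\bigcap_iQ_i$ contains some $Q_i$. Hence this intersection is compact, and it is non-empty if all the $Q_i$ are.

Let $P$ consist of the compact upper sets together with $H$, ordered by reverse inclusion as in the Smyth powerdomain. Its finite meets are unions and its directed joins are intersections, so it is a preframe with bottom $H$ and top $\emptyset$. Since $H$ is not compact, non-zero elements have non-zero meet. So a pairwise disjoint family has at most one non-zero member. As $\kappa=2$, this shows that $P$ is a $Z$-frame, and $P\setminus\{1\}$ is an ideal.

Put $[t,w]=\ua(t,w)$. If $(s,u)$ is above every $(t,wd)$, choose $d$ greater than all the letters of $s$ and $u$. Then (\ref{word}) shows that $(s,u)\ge(t,w)$. Hence $[t,w]$ is the join of the $\mu$-chain $([t,wd])_d$, and $I_w$ is the join of the $\mu$-chain $(I_{wd})_d$. Finally, the sets $[t,\eps]$ are distinct singletons. So Lemma \ref{scheme} applies.

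\subsection{Failure of (A) when $\kappa$ is infinite}\label{sec:infinite}

Take a poset $D\in Z$ of cofinality at least $\kappa$, and $k=1$. A \emph{point} is an upper set $x\subseteq H$, possibly empty, such that whenever $(t,w)\in x$ there is $d$ with $(t,wd)\in x$. Let $X$ be the set of points. For $m\subseteq H$ put $\Box m=\{x\in X:m\subseteq x\}$, and for $S\subseteq T$ put $H_S=S\times W$. Call $m$ \emph{small} if it has bounded level and meets fewer than $\kappa$ columns.

Let $P$ consist of the sets $U\subseteq X$ for which there is $S\in[T]^{<\kappa}$, called a \emph{support} of $U$, such that $U$ is a union of sets $\Box m$ with $m\subseteq H_S$ small. Then $P$ is closed under finite intersections and under unions of size $<\kappa$.

\begin{lemma}\label{interp}
If $U\in P$ has support $S$ and $\Box m\subseteq U$, then $\Box(\ua m\cap H_S)\subseteq U$.
\end{lemma}

\begin{proof}
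Let $y$ be a point containing $\ua m\cap H_S$, and put $x=\{h:\ua h\cap H_S\subseteq y\}$. This is an upper set containing $m$ and $y$, and $x\cap H_S=y\cap H_S$. Membership of a point in $U$ depends only on its trace on $H_S$, so it suffices to show that $x$ is a point.

Let $(t,w)\in x$. If $t\in S$, then $(t,w)\in y$, so some $(t,wd)$ lies in $y\subseteq x$. If $t\notin S$, choose $d$ which is not below the last letter of any word of $S$. This is possible because $D$ has cofinality at least $\kappa$. By (\ref{word}), every element of $H_S$ above $(t,wd)$ is above $(t,w)$. Hence $(t,wd)\in x$.
\end{proof}

\begin{lemma}
$P$ is closed under unions of $Z$-families.
\end{lemma}

\begin{proof}
Every non-empty member of $P$ contains the point $H$. So a $Z$-family indexed by a complex has fewer than $\kappa$ non-empty members, and its union lies in $P$.

Now let $(U_e)_{e\in E}$ be monotone, with $E\in Z$, and let $U$ be its union. For any $(e_\alpha)_{\alpha<\kappa}$ in $E$, some $e$ is above $e_\alpha$ for $\kappa$ many $\alpha$. Otherwise $e\mapsto\sup\{\alpha:e_\alpha\le e\}$ would be an unbounded monotone map $E\to\kappa$.

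Let $\mathcal M$ be the set of small $m$ such that $\Box m\subseteq U_e$ for some $e$. Call $m\in\mathcal M$ \emph{bad for $S$} if $\Box(\ua m\cap H_S)\not\subseteq U$. In that case $m\not\subseteq H_S$, and we call the greatest level of $m\setminus H_S$ the \emph{$S$-rank} of $m$. If nothing is bad for some $S\in[T]^{<\kappa}$, then $U=\bigcup_{m\in\mathcal M}\Box(\ua m\cap H_S)$ lies in $P$.

Suppose otherwise. For $\alpha<\kappa$ choose recursively a set $m_\alpha$ which is bad for $S_\alpha$ and of least $S_\alpha$-rank, where $S_\alpha$ is the set of columns of $\bigcup_{\beta<\alpha}m_\beta$. Some $U_e$ contains $\Box m_\alpha$ for $\kappa$ many $\alpha$; let $S$ be a support of it. The sets $S_{\alpha+1}\setminus S_\alpha$ are pairwise disjoint. So for one of these $\alpha$, the set $b=m_\alpha\setminus H_{S_\alpha}$ misses $H_S$. Put
\[
m'=(m_\alpha\cap H_{S_\alpha})\cup(\ua b\cap H_S).
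\]
Then $m'$ is small and $\ua m_\alpha\cap H_S\subseteq\ua m'\subseteq\ua m_\alpha$. The first inclusion and Lemma \ref{interp} give $m'\in\mathcal M$. The second shows that $m'$ is bad for $S_\alpha$. But every element of $\ua b\cap H_S$ is above an element of $b$ in a different column. So $m'$ has smaller $S_\alpha$-rank than $m_\alpha$, a contradiction.
\end{proof}

Thus $P$ is a $Z$-frame. Put $[t,w]=\Box\{(t,w)\}$. By the definition of a point, $[t,w]$ is the union of the $Z$-family $([t,wd])_{d\in D}$. Hence $I_w$ is the join of the $Z$-family $(I_{wd})_{d\in D}$, which gives (a). Condition (b) holds because $X$ is the only member of $P$ containing the empty point. For (c), suppose that $U$ has support $S$ and contains every $[t,\eps]$. Choose $t\notin S$. As $(t,\eps)$ is maximal, Lemma \ref{interp} gives $X=\Box\emptyset\subseteq U$. So Lemma \ref{scheme} applies.

\subsection{Failure of (B)}

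Finally suppose that (A) holds, that $\omega<\kappa<\infty$, and that $\Fr(\nu,\kappa)$ holds for some $\nu<\theta$. Then $\theta>\kappa$, so $Z$ contains a complex. Take $D=\omega\times\nu$ with the discrete order, and $k=1$. Now $u\le w$ means that $u$ extends $w$, and the principal upper sets of $H$ are finite:
\begin{equation}\label{up}
\ua(t,wd)=\{(t,wd)\}\cup\{(wd,u):w\le u\}\cup\ua(t,w).
\end{equation}

Write $\ell(m)$ for the set of labels of $m\subseteq H$. Call $m$ \emph{coherent} if $\ell(m)$ contains no pair of words $w(n,i)$, $w(n,j)$ with $i\ne j$. Let $X$ now be the set of coherent points, with points defined as in section \ref{sec:infinite}, and put $\Box m=\{x\in X:m\subseteq x\}$. A \emph{condition} is a finite coherent upper set.

Every condition is contained in a member of $X$. Indeed, we may repeatedly pick an element $(t,w)$ already present and adjoin $\ua(t,w(n,i))$, where $n$ has not been used before and $i$ is arbitrary. We arrange that in $\omega$ steps every element is eventually picked. We refer to this as the \emph{extension procedure}.

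A set $\mathcal M$ of conditions is \emph{thin} if the fibres of $\ell$ on $\mathcal M$ have size $<\kappa$. Let $P$ consist of the sets $\bigcup_{m\in\mathcal M}\Box m$ with $\mathcal M$ thin.

\begin{lemma}
$P$ is closed under finite intersections and unions of $Z$-families.
\end{lemma}

\begin{proof}
We have $X=\Box\emptyset$ and $\Box m\cap\Box m'=\Box(m\cup m')$, the latter being empty unless $m\cup m'$ is a condition. A finite set of labels is a union of two sets in only finitely many ways, so $P$ is closed under finite intersections. It is closed under unions of size $<\kappa$ by regularity, and hence, by (A), under unions of $Z$-families indexed by posets.

Let $(U_i)$ be a $Z$-family indexed by a complex, with $U_i$ given by $\mathcal M_i$. Fix a finite set $\sigma$ of labels. A non-empty finite union of conditions with label set $\sigma$ is a condition, and so is contained in a member of $X$. Hence the indices $i$ such that $\sigma=\ell(m)$ for some $m\in\mathcal M_i$ form a centred set. This is a simplex, so it has size $<\kappa$. It follows that $\bigcup_i\mathcal M_i$ is thin.
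\end{proof}

Thus $P$ is a $Z$-frame. Put $[t,w]=\Box\ua(t,w)$. Then
\[
[t,w]=\bigcup_{n<\omega}\ \bigcup_{i<\nu}\,[t,w(n,i)],\qquad [s,w(n,i)]\cap[t,w(n,j)]=\emptyset\quad(i\ne j).
\]
By Lemma \ref{derived}, applied in the powerset of $X$, ideals of $P$ are closed under countable unions and under disjoint unions of size $\nu$. Hence $I_w=\bigvee_n\bigvee_iI_{w(n,i)}$, where the inner joins are disjoint. Applying Lemma \ref{derived} in $\Id(P)$ gives condition (a) of Lemma \ref{scheme}. Condition (b) again follows by considering the empty point. The free subset property is used for (c).

\begin{lemma}
If $U\in P$ contains every $[t,\eps]$, then $U=X$.
\end{lemma}

\begin{proof}
Suppose that $U\ne X$ is given by a thin set $\mathcal M$, so that $\emptyset\notin\mathcal M$. By the \emph{ordinals} of a word we mean the second components of its letters. For finite $a\subseteq\nu$, consider the $m\in\mathcal M$ whose labels have all their ordinals in $a$. There are only countably many possibilities for $\ell(m)$, so there are fewer than $\kappa$ such $m$. Let $F(a)\in[\nu]^{<\kappa}$ be the set of ordinals of their columns. Let $e_0,e_1,\dots$ be distinct members of a free set for $F$.

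Let $t_0$ be the one-letter word $(0,e_0)$. Run the extension procedure from $\{(t_0,\eps)\}$, using the letter $(j,e_j)$ at step $j\ge1$. If $(c_j,w_j)$ is picked at that step, put $t_j=w_j(j,e_j)$. By (\ref{up}), the resulting point is
\[
x=\{(c_j,t_j):j\ge1\}\cup\{(t_j,u):j\ge0,\ t_j<u\}.
\]
Here $c_j\in\{t_0,\dots,t_{j-1}\}$, and every non-empty label is one of the $t_j$. Since $x\in[t_0,\eps]\subseteq U$, there is a non-empty $m\in\mathcal M$ with $m\subseteq x$.

\emph{Every column of $m$ is a label of $m$.} Let $a$ be the set of ordinals of the labels of $m$. If $t_j$ is a column of $m$, then $e_j\in F(a)$, so $e_j\in a$ by freeness. Since $\ell(m)$ is closed under initial segments, some label of $m$ has last ordinal $e_j$. That label is $t_j$.

Call $u\in\ell(m)$ \emph{internal} if $s<u$ whenever $(s,u)\in m$. The word $\eps$ is internal. Given an internal $u$, let $j$ be least such that $t_j$ is a column of $m$ and $t_j<u$. Then $t_j\in\ell(m)$. If $(s,t_j)\in m$, then $(s,u)\in m$, so $s<u$. By the minimality of $j$, the column $s$ is not among $t_0,\dots,t_{j-1}$. The description of $x$ then gives $s<t_j$. So $t_j$ is internal and longer than $u$. Iterating this contradicts the finiteness of $m$.
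\end{proof}

So Lemma \ref{scheme} applies, and the proof of Theorem \ref{main} is complete. \qed

\section{Applications}\label{sec:ex}

In this section we read off from Theorem \ref{main} the consequences announced in the introduction.

\subsection{Point-finite joins}

\begin{corollary}
Let $Z$ consist of the empty poset and any class of complexes without infinite simplices. Then $Z$ admits a Stone duality.
\end{corollary}

\begin{proof}
Here $\kappa\le\omega$, so (A) and (B) hold.
\end{proof}

This includes the localic dualities of \cite{Car} for distributive lattices and for disjunctively distributive lattices. It also gives dualities for distributive lattices with distributive disjoint joins, of bounded or unbounded size. The same is true for meet-semilattices with distributive joins of all families in which any $n$ members have zero meet, for a fixed $n$. The following example shows that ordinary $Z$-compactness does not yield these dualities.

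\begin{example}
Let the $Z$-families be the finite families and the pairwise disjoint families, and let $P$ be the lattice of open subsets of $\mathbb R$. The intervals $(n-1,n+1)$, $n\in\mathbb Z$, form a union of two disjoint families, so their join in $\Id(P)$ is $1$. The frame homomorphism $\Id(P)\to P$ would send a $Z$-family refining them to a finite or disjoint cover of $\mathbb R$ by bounded open sets, and there is no such cover. So the principal ideal $1$ is not $Z$-compact, and $(\beta)$ fails. Nevertheless, the principal ideals are exactly the inductively $Z$-compact elements.
\end{example}

\subsection{Joins of monotone families}

\begin{corollary}
A class $Z$ of posets admits a Stone duality if and only if it satisfies {\rm(A)}. The $Z$-frames are then precisely the meet-semilattices with distributive non-empty joins of size $<\kappa$, a bottom element being required if $\emptyset\in Z$. In particular, there are non-isomorphic preframes with isomorphic lattices of Scott-closed sets.
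\end{corollary}

\begin{proof}
If $\kappa$ is infinite then $\theta=\kappa$, so (B) holds. The description of the $Z$-frames follows from (A) and Lemma \ref{derived}. For the class of directed posets we have $\kappa=2$, condition (A) fails, and the ideals are the Scott-closed sets.
\end{proof}

Thus, up to the presence of a bottom element, meet-semilattices, $\kappa$-frames and frames exhaust this part of the classification. In particular, the reconstruction of directedly generated preframes in \cite{Car} cannot be extended to all preframes by any choice of invariant.

\subsection{A duality which depends on set theory}

The property $\Fr(\nu,\omega_1)$ says that every algebra on $\nu$ with countably many finitary operations has an infinite subset, no member of which is generated by the others. In \cite{Koe} it is written $\Fr_\omega(\nu,\omega)$. Koepke proves there that the least cardinal with this property is weakly inaccessible or of cofinality $\omega$. He also proves that the property for $\aleph_\omega$ yields an inner model with a measurable cardinal, and is consistent relative to a measurable cardinal.

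\begin{corollary}
Let $\nu$ be an infinite cardinal. The $\sigma$-frames with distributive joins of pairwise disjoint families of size at most $\nu$ admit a Stone duality if and only if $\Fr(\nu,\omega_1)$ fails. Consequently:
\begin{enumerate}[(i)]
\item the duality holds for $\nu=\aleph_n$, for every $n<\omega$;
\item for $\nu=\aleph_\omega$ it holds if there is no inner model with a measurable cardinal, and its failure is equiconsistent with the existence of a measurable cardinal.
\end{enumerate}
\end{corollary}

\begin{proof}
The type consists of the empty poset, the full complex on $\omega$ and the complex on $\nu$ without edges. So $\kappa=\omega_1$ and $\theta=\nu^+$. Apply Theorem \ref{main} and the results just quoted.
\end{proof}

\section{Conclusions}

For every invariant, Theorem \ref{general} gives a canonical duality, and saturation is the only obstruction to recovering a given structure by it. For types given by posets and complexes, Theorem \ref{main} says exactly when that obstruction is absent.

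The classification does not cover families subject to arbitrary equations between finite meets. Nor does it cover invariants which frame homomorphisms do not preserve, such as the atomic ones of \cite{Car}. Theorem \ref{general} applies to both, and it would be interesting to evaluate it for them. Our dualities are with locales; passing to topological spaces requires, as in \cite{Car}, that these locales have enough points.

\end{document}
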